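\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{observation}[thm]{Observation}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{Clustered coloring of Earth-Moon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Earth-Moon graph is a union of two planar graphs. Hendrey and Wood \cite{HW} proved that these graphs can be colored with eight colors so that all monochromatic components have bounded size, and the recent proof of the mad conjecture \cite{GKKLP} lowers this to seven. Six colors are known to be necessary. We show that six colors suffice, which settles the clustered Earth-Moon problem. For graphs of thickness $t\geq2$, we show that the number of colors needed lies between $\lfloor 5t/2\rfloor+1$ and $3t$, and that it is exactly nine for $t=3$. The upper bounds follow from a general theorem: if a graph has no dense unbalanced bipartite subgraph, then $k$ colors suffice at, and slightly beyond, the sharp threshold $2k$ for the maximum average degree.
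\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph $G$ is a mapping from $V(G)$ to $[k]=\{1,\ldots,k\}$; adjacent vertices may share a color. A \emph{monochromatic component} is a component of the subgraph induced by one color class. A coloring has \emph{clustering $C$} if no monochromatic component has more than $C$ vertices. The \emph{clustered chromatic number} $\chi_\star(\mathcal G)$ of a class $\mathcal G$ is the least $k$ such that, for some $C$, every graph in $\mathcal G$ has a $k$-coloring with clustering $C$.

Let $\mathcal T_t$ be the class of graphs of \emph{thickness} at most $t$, that is, the unions of $t$ planar graphs. The members of $\mathcal T_2$ are the \emph{Earth-Moon graphs}. Ringel \cite{Ringel} asked in 1959 how many colors are needed to color them properly. Euler's formula shows that twelve are enough, and an example of Sulanke needs nine (see \cite{Gardner}). If the monochromatic components are only required to have bounded maximum degree, then the answer is five, by a theorem of Ossona de Mendez, Oum and Wood \cite{OOW}. The clustered version lies between these two questions.

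\begin{prob}[Wood 2018 \cite{Wood}; Hendrey and Wood 2019 \cite{HW}]\label{prob:EM}
Determine $\chi_\star(\mathcal T_2)$.
\end{prob}

A construction in \cite{Wood} gives $\chi_\star(\mathcal T_t)\geq2t+2$. Earth-Moon graphs include expanders, so the separator method of Dvo\v r\'ak and Norin \cite{DN} does not apply to them. The known upper bounds use the \emph{maximum average degree} $\mad(G)$, which is the largest average degree of a nonempty subgraph of $G$.

\begin{thm}[Hendrey and Wood 2019 \cite{HW}]
If $\mad(G)<\frac32k$, then $G$ has a $k$-coloring with clustering $57k-51$.
\end{thm}

Since $\mad(G)<6t$ for $G\in\mathcal T_t$, this gives $\chi_\star(\mathcal T_2)\leq 8$. Recently, a question of Hendrey, Norin and Wood, known as the mad conjecture, was answered as follows.

\begin{thm}[Grzesik, Kopfov\'a, Kucheriya, Li and Prorok 2026 \cite{GKKLP}]\label{thm:mad}
If $a_1,\ldots,a_k$ are positive and $\mad(G)<a_1+\cdots+a_k$, then $V(G)$ has a partition $V_1,\ldots,V_k$ with $\mad(G[V_i])<a_i$ for each $i$.
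\end{thm}

A connected graph of average degree less than $a<2$ has fewer than $2/(2-a)$ vertices. Thus $k$ colors suffice for any class whose maximum average degree is at most some constant less than $2k$. In particular $\chi_\star(\mathcal T_t)\leq3t+1$, and the answer to Problem \ref{prob:EM} is six or seven. Density alone cannot decide between these values, because the class of all graphs with $\mad(G)<2k$ needs $k+1$ colors (Proposition \ref{prop:sharp}). Our main result decides the question.

\begin{thm}\label{thm:EM}
There is a constant $C$ such that every Earth-Moon graph has a $6$-coloring with clustering $C$. Hence $\chi_\star(\mathcal T_2)=6$.
\end{thm}

Our approach is modeled on work of Gould, Larsen and Postle \cite{GLP} on critical graphs. There the sharp density bound is that of Kostochka and Yancey \cite{KY}, and the extremal graphs contain many large cliques. The idea of \cite{GLP} is to use an \emph{$\varepsilon$-potential}, which gives each vertex a small surplus and subtracts a correction term for the cliques. This moves the bound by a linear amount when the cliques are absent. In our setting the standard extremal graphs contain $K_{k-1,n}$ for large $n$, and we exclude this kind of subgraph with the following condition. For vertex sets $X$ and $Y$, not necessarily disjoint, let $e(X,Y):=\sum_{v\in X}|N(v)\cap Y|$.

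\begin{defn}
A graph $G$ is \emph{$(s,\Delta)$-thin} if $e(X,Y)\leq s|X|+\Delta|Y|$ for all $X,Y\subseteq V(G)$.
\end{defn}

\begin{thm}\label{thm:Main}
For all integers $k\geq2$ and $\Delta\geq1$ there exist $\varepsilon>0$ and $C$ such that every $(k-2,\Delta)$-thin graph $G$ with $\mad(G)\leq2k+\varepsilon$ has a $k$-coloring with clustering $C$.
\end{thm}

Proposition \ref{prop:sharp} shows that $k-2$ cannot be replaced by $k-1$. Theorem \ref{thm:Main} has the following two consequences. The first, with $t=2$ and $g=0$, is the upper bound in Theorem \ref{thm:EM}.

\begin{coro}\label{cor:thick}
For all integers $t\geq2$ and $g\geq0$ there exists $C$ such that every union of $t$ graphs of Euler genus at most $g$ has a $3t$-coloring with clustering $C$.
\end{coro}

\begin{coro}\label{cor:degree}
For all integers $k\geq2$ and $\Delta\geq 1$ there exists $C$ such that every graph $G$ with maximum degree at most $\Delta$ and $\mad(G)\leq2k$ has a $k$-coloring with clustering $C$.
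\end{coro}

Corollary \ref{cor:degree} holds because such graphs are $(0,\Delta)$-thin. For $k=3$, it shows that the theorem of Esperet and Joret \cite{EJ} on $3$-coloring planar graphs of bounded degree needs planarity only through the edge bound. We also improve the lower bound $2t+2$ for every $t\geq3$.

\begin{thm}\label{thm:Lower}
If $t\geq2$, then $\chi_\star(\mathcal T_t)\geq\lfloor5t/2\rfloor+1$. Moreover, $\chi_\star(\mathcal T_3)\geq9$.
\end{thm}

Together with Corollary \ref{cor:thick}, this gives $\chi_\star(\mathcal T_3)=9$. We do not determine $\chi_\star(\mathcal T_t)$ for $t\geq4$. Our clustering constants are very large and, unlike the results of \cite{HW}, our upper bounds are not proved for list coloring.

\subsection{Outline of Paper and Notation}

Section \ref{sec:Prelim} contains two selection lemmas. In Section \ref{sec:Thick}, we derive Corollary \ref{cor:thick} from Theorem \ref{thm:Main} and prove Theorem \ref{thm:Lower}.

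Sections \ref{sec:Levels}--\ref{sec:Coloring} prove Theorem \ref{thm:Main}. We give each vertex an integer height, group the heights into levels, and group the levels into bands. The levels are colored from the top down. In Section \ref{sec:Levels}, we show how to color one level so that each of its monochromatic components is small and has at most one monochromatic edge to the levels above. In Section \ref{sec:Heights}, we construct the heights, and this is where the $\varepsilon$-potential is used. At that point monochromatic components never merge, but they could still grow downward indefinitely. In Section \ref{sec:Coloring}, we use the bands to stop each color in turn.

We take only the strategy from \cite{GLP} and use none of its results. Several other ideas are also borrowed. Minimizing the number of monochromatic edges goes back to Lov\'asz \cite{Lovasz}. Cutting the remaining monochromatic paths with an independent transversal comes from \cite{ADOV,HST}, and was adapted to lists in \cite{HW}. Restricting colors periodically along a layering appears in \cite{EJ,LW}. Our procedure for raising heights resembles the relabeling step of Goldberg and Tarjan \cite{GT}.

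All graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, and $e(R)$ for the number of edges of $G[R]$.

\section{Preliminaries}\label{sec:Prelim}

We use thinness only through the following lemma.

\begin{lemma}\label{lem:nominate}
If $G$ is $(s,\Delta)$-thin for integers $s,\Delta\geq 0$, then there are sets $N^+(v)\subseteq N(v)$ of size at most $s$ such that every vertex $u$ has at most $\Delta$ neighbors $v$ with $u\notin N^+(v)$.
\end{lemma}

\begin{proof}
Give every vertex $s$ out-slots and $\Delta$ in-slots. We wish to match each ordered pair $(v,u)$ of adjacent vertices either to an out-slot of $v$ or to an in-slot of $u$. Consider a set of pairs whose first entries form $X$ and whose second entries form $Y$. It has at most $e(X,Y)$ members, and $s|X|+\Delta|Y|$ slots are available to it. So the matching exists by Hall's Theorem. Put $u$ in $N^+(v)$ when $(v,u)$ is matched to an out-slot of $v$.
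\end{proof}

\begin{lemma}[Haxell 2001 \cite{Haxell}]\label{lem:Haxell}
Let $H$ be a graph of maximum degree at most $d$, where $d\geq1$, and let $V_1,\ldots,V_m$ be disjoint sets of at least $2d$ vertices each. Then $H$ has an independent set consisting of one vertex from each $V_i$.
\end{lemma}

\begin{lemma}\label{lem:cut}
Let $J$ be a graph of maximum degree at most $2$, and let $X\subseteq V(J)$. Suppose that some unordered pairs in $X$ are declared to conflict, and that each vertex conflicts with at most $d$ others, where $d\geq 1$. Then there is a set $S\subseteq X$ with no conflicting pair such that every component of $J-S$ contains fewer than $6d$ vertices of $X$.
\end{lemma}

\begin{proof}
Along each path or cycle of $J$, divide the vertices of $X$ into groups of $2d$ consecutive ones and a remainder of fewer than $2d$. By Lemma \ref{lem:Haxell}, we can form $S$ by choosing one vertex from each group with no two in conflict. A component of $J-S$ contains no entire group, so it meets at most two groups and one remainder.
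\end{proof}

\section{Graphs of Given Thickness}\label{sec:Thick}

\begin{proof}[Proof of Corollary \ref{cor:thick}]
Let $G$ be a union of $t$ graphs of Euler genus at most $g$. By Euler's formula, a subgraph of $G$ on $n$ vertices has at most $3t(n+g)$ edges, and at most $2t(n+g)$ edges if it is bipartite. For nonempty $Y$, it follows that
\[e(X,Y)\leq e(X-Y,Y)+2e(Y)\leq2t(|X|+|Y|+g)+6t(|Y|+g)\leq2t|X|+8t(g+1)|Y|.\]
Because $t\geq2$ we have $2t\leq3t-2$, so $G$ and all its subgraphs are $(3t-2,8t(g+1))$-thin.

By the defect form of Hall's Theorem, all but at most $3tg$ edges can be assigned to one of their ends so that each vertex receives at most $3t$ edges. The assigned edges form a spanning subgraph $G'$ with $\mad(G')\leq6t$. Apply Theorem \ref{thm:Main} to $G'$ with $k=3t$. Restoring the other edges multiplies the clustering by at most $3tg+1$.
\end{proof}

For the lower bounds we use a standard operation (see \cite{Wood}). Fix $C$, and let $H^+$ be the graph obtained from $C$ disjoint copies of $H$ by adding a vertex adjacent to all other vertices. In a coloring of $H^+$ with clustering $C$, some copy of $H$ avoids the color of the new vertex. This gives the following.

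\begin{observation}\label{obs:plus}
If $H$ has no $r$-coloring with clustering $C$, then $H^+$ has no $(r+1)$-coloring with clustering $C$.
\end{observation}

\begin{prop}\label{prop:sharp}
For all $k\geq2$ and $C\geq 1$, there is a $(k-1,k+1)$-thin graph $G$ with $\mad(G)<2k$ that has no $k$-coloring with clustering $C$.
\end{prop}

\begin{proof}
Apply the operation $k-1$ times to a path on $C+1$ vertices. By Observation \ref{obs:plus}, the resulting graph has no $k$-coloring with clustering $C$. Each vertex has at most $k-1$ neighbors that were added after it, and the remaining edges form disjoint paths. Hence $e(R)<k|R|$ for nonempty $R$, and $e(X,Y)\leq(k-1)|X|+(k+1)|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
A \emph{linear forest} is a disjoint union of paths. Suppose that $H$ is a union of $p$ planar graphs and $q\geq1$ linear forests. In $(H^+)^+$, take all copies of one of these forests together with all the new edges. The result consists of $C$ graphs glued at one vertex, each a subgraph of the join of $K_2$ with a path, so it is planar. Thus $(H^+)^+$ is a union of $p+1$ planar graphs and $q-1$ linear forests.

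Now suppose that $H$ is a union of $t$ linear forests and has no $r$-coloring with clustering $C$. Applying the operation $2t$ times gives a graph in $\mathcal T_t$ with no $(2t+r)$-coloring with clustering $C$. It remains to find such a graph $H$ for every $C$.

For $r=\lfloor t/2\rfloor$, we follow \cite{ADOV} and use a line graph. Let $H_0$ be a $2r$-regular bipartite graph of girth greater than $C$, and let $H$ be its line graph. In any $r$-coloring of $E(H_0)$, some color has at least $|V(H_0)|$ edges and hence contains a cycle. So $H$ has no $r$-coloring with clustering $C$. Each side of the bipartition of $H_0$ contributes a disjoint union of copies of $K_{2r}$ to $H$, and $K_{2r}$ is a union of $r$ Hamiltonian paths. Therefore $H$ is a union of $2r\leq t$ linear forests.

For $t=3$ we may take $r=2$. A large triangular grid is a union of three linear forests, and by the Hex Lemma \cite{Gale} every $2$-coloring of it has a monochromatic path joining two opposite sides.
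\end{proof}

\section{Levels}\label{sec:Levels}

The goal of this section is Lemma \ref{lem:level}, which colors a single level. Fix integers $k\geq2$ and $\alpha\geq1$, and let
\begin{equation}\label{eq:DPW}
D:=\alpha+60k(2\alpha+1),\qquad P:=D+2(k+2)\alpha,\qquad W:=P^2.
\end{equation}
In the next definition, stubs stand for edges to vertices that are already colored.

\begin{defn}
A \emph{level graph} is a graph $F$ in which each vertex $v$ has a nonempty list $L(v)\subseteq[k]$, an integer height $x(v)$, and a finite set of \emph{stubs}. Each stub has a fixed color in $[k]$, and any two heights differ by less than $W$.

The \emph{links} at $v$ are the edges and stubs at $v$, and $d(v)$ is their number. The \emph{slope} at $v$ of an edge $vu$ is $x(u)-x(v)$, and the slope of a stub is $P$. We write $\sigma(v)$ for the sum of the slopes of the links at $v$. The vertex $v$ is \emph{tight} if $d(v)=2|L(v)|$, and \emph{rigid} if it is tight and $|L(v)|=1$.
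\end{defn}

An \emph{$L$-coloring} gives each vertex $v$ a color from $L(v)$. A link at $v$ \emph{sees} the color of its other end if it is an edge, and its own color if it is a stub. It is \emph{monochromatic} if it sees the color of $v$.

\begin{lemma}\label{lem:level}
Let $F$ be a level graph such that
\begin{itemize}
\item[(i)] $d(v)\leq2|L(v)|$ for every vertex $v$,
\item[(ii)] $\sigma(v)\leq\alpha$ for every tight vertex $v$, and
\item[(iii)] $\sigma(v_1)+\cdots+\sigma(v_r)\leq\alpha-r$ for every path $v_1\cdots v_r$ of rigid vertices.
\end{itemize}
Then $F$ has an $L$-coloring in which
\begin{itemize}
\item[(a)] every monochromatic component has at most $C_1:=2D+4W+5$ vertices,
\item[(b)] every monochromatic component has at most one monochromatic stub, and
\item[(c)] every vertex that is not tight has at most one monochromatic link.
\end{itemize}
\end{lemma}

\begin{proof}
Call an $L$-coloring \emph{good} if it has the minimum number of monochromatic links. In a good coloring, the links at $v$ see each color of $L(v)$ at least as often as they see the color of $v$. So by (i), every vertex has at most two monochromatic links. Call a vertex \emph{inner} if it has exactly two. An inner vertex $v$ is tight, and each color of $L(v)$ is seen by exactly two links at $v$. Thus every good coloring satisfies (c), and recoloring one inner vertex from its list gives another good coloring.

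Let $\psi$ be a good coloring and let $v$ be inner in $\psi$. For $c\in L(v)$, let $\sigma_c(v)$ be the sum of the slopes of the two links at $v$ that see $c$, and let $\mu_\psi(v):=\sigma_{\psi(v)}(v)$. By (ii),
\begin{equation}\label{eq:sum}
\sum_{c\in L(v)}\sigma_c(v)=\sigma(v)\leq\alpha.
\end{equation}
Give an edge $uv$ the weight $x(u)+x(v)$, and give a stub at $v$ the weight $2x(v)+P$. In both cases, the weight of a link at $v$ is $2x(v)$ plus its slope. Let $w(\psi)$ be the total weight of the monochromatic links. Recoloring an inner vertex $v$ with $c$ changes $w$ by $\sigma_c(v)-\mu_\psi(v)$.

Fix a good coloring $\phi$ of minimum weight. For every good $\psi$ and every inner vertex $v$ of $\psi$, we have $w(\psi)+\sigma_c(v)-\mu_\psi(v)\geq w(\phi)$ for all $c\in L(v)$. Averaging over $c$ and using \eqref{eq:sum} gives
\begin{equation}\label{eq:near}
\mu_\psi(v)\leq\alpha+w(\psi)-w(\phi).
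\end{equation}

Call $v$ \emph{ready} if it is inner in $\phi$, is not rigid, and has $\mu_\phi(v)\geq-\alpha$. For each ready vertex $v$, choose a color $c(v)\in L(v)-\{\phi(v)\}$, and let $\phi_v$ be the good coloring obtained from $\phi$ by recoloring $v$ with $c(v)$. By the minimality of $w(\phi)$, we have $\sigma_c(v)\geq\mu_\phi(v)\geq-\alpha$ for all $c\in L(v)$. Then \eqref{eq:sum} gives $\sigma_{c(v)}(v)\leq k\alpha$, so $w(\phi_v)-w(\phi)\leq(k+1)\alpha$. By \eqref{eq:near},
\begin{equation}\label{eq:switch}
\mu_{\phi_v}(u)\leq(k+2)\alpha\quad\text{for every inner vertex $u$ of $\phi_v$}.
\end{equation}

\begin{claim}\label{clm:path}
If a path consists of $r$ inner vertices of $\phi$, of which $q$ are ready, then the sum of $\mu_\phi$ over the path is at most $\alpha+q(2\alpha+1)-r$.
\end{claim}

\begin{proof}[Proof of Claim]
We bound the sum of $\mu_\phi+1$. On rigid inner vertices $\mu_\phi=\sigma$, so by (iii) each maximal subpath of rigid vertices contributes at most $\alpha$. If the path has $m$ vertices that are not rigid, then there are at most $m+1$ such subpaths. A ready vertex contributes at most $\alpha+1$ by \eqref{eq:near}. A vertex that is neither rigid nor ready contributes at most $-\alpha$. The total is at most $(m+1)\alpha+q(\alpha+1)-(m-q)\alpha=\alpha+q(2\alpha+1)$.
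\end{proof}

Let $J$ be the spanning subgraph of $F$ formed by the monochromatic edges of $\phi$. A \emph{target} of a ready vertex $v$ is a component of $J$ containing a neighbor of $v$ with color $c(v)$. So $v$ has at most two targets. Because $\phi_v$ is good, the neighbors of $v$ with color $c(v)$ are not inner in $\phi$. Each component of $J$ has at most two vertices that are not inner, and $F$ has maximum degree at most $2k$. Hence each component is a target of at most $4k$ ready vertices.

Declare two ready vertices to conflict if they are adjacent or share a target. Each conflicts with at most $10k$ others. Let $S$ be the set of ready vertices given by Lemma \ref{lem:cut}, and call the components of $J-S$ \emph{pieces}. A piece has fewer than $60k$ ready vertices, so by Claim \ref{clm:path},
\begin{equation}\label{eq:piece}
\mu_\phi(v_1)+\cdots+\mu_\phi(v_r)\leq D-r\quad\text{for every path $v_1\cdots v_r$ of inner vertices of $\phi$ in a piece}.
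\end{equation}
Let $\psi$ be obtained from $\phi$ by recoloring every $v\in S$ with $c(v)$. Since $S$ is independent, $\psi$ is good, and so it satisfies (c).

To prove (a), consider the sum in \eqref{eq:piece}. Each edge of the path is counted from both ends with opposite slopes. The two remaining slopes each exceed $-W$, so $r<D+2W$. Only the ends of a piece can fail to be inner, so a piece has at most $D+2W+2$ vertices. No two vertices of $S$ conflict, so every monochromatic component of $\psi$ is either a piece, or a single vertex of $S$ together with at most two pieces. This gives (a).

Finally, suppose that a monochromatic component $Q$ of $\psi$ has two monochromatic stubs. Then $Q$ is a path, possibly a single vertex, and all its vertices are inner in $\psi$. The slopes of its edges cancel, so
\[\sum_{u\in V(Q)}\mu_\psi(u)=2P.\]
If $Q$ avoids $S$, then the two monochromatic links at each of its vertices are also the two monochromatic links in $\phi$. In this case $2P\leq D$ by \eqref{eq:piece}. Otherwise $Q$ contains exactly one vertex $v\in S$. Then $\psi$ and $\phi_v$ agree on $Q$, and so $\mu_\psi=\mu_{\phi_v}$ on $Q$. By \eqref{eq:switch}, the vertex $v$ and its neighbors on $Q$ contribute at most $3(k+2)\alpha$. The other vertices of $Q$ have the same monochromatic links in $\phi$ as in $\psi$, and they form at most two paths, each inside a piece. So $2P\leq3(k+2)\alpha+2D$ by \eqref{eq:piece}. Both cases contradict the choice of $P$, which proves (b).
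\end{proof}

\section{Heights}\label{sec:Heights}

For the rest of the paper, fix $k\geq2$ and $\Delta\geq1$. Let
\[\beta:=2k+2,\qquad\gamma:=8k^2\beta+2\beta+\Delta+3,\qquad\alpha:=\beta+6\gamma(2\beta+1).\]
Define $D$, $P$ and $W$ by \eqref{eq:DPW}, and then let
\[K:=(2k+1)W+3\beta+1,\qquad B:=2kK+\beta,\qquad\Lambda:=8(k+1)K^2B\Delta W,\qquad\varepsilon:=\frac1{K+1}.\]
All these constants depend only on $k$ and $\Delta$. Let $G$ be a $(k-2,\Delta)$-thin graph with $\mad(G)\leq2k+\varepsilon$, and fix sets $N^+(v)$ of size at most $k-2$ as in Lemma \ref{lem:nominate}.

\begin{defn}
For $R,T\subseteq V(G)$, the \emph{$\varepsilon$-potential} of $R$ relative to $T$ is
\[\rho_T(R):=B|R|-(2K+2)e(R)-B|R\cap T|.\]
\end{defn}

The last term is a correction for a set $T$ of exceptional vertices, whose size we will control by thinness. Since $(2K+2)e(R)\leq(K+1)(2k+\varepsilon)|R|=(B-1)|R|$, we have
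\begin{equation}\label{eq:potential}
\rho_T(R)\geq|R|-B|T|.
\end{equation}

We now distribute the cost of each edge between its ends, with the lower end paying more. Let
\[f(s):=\min\{\max\{K+s,0\},2K\},\]
and note that $f(s)+f(-s)=2K$.

\begin{defn}
Let $x:V(G)\to\{0,1,2,\ldots\}$ be an assignment of \emph{heights}. The \emph{level} of $v$ is $\lfloor x(v)/W\rfloor$, and its \emph{band} is $\lfloor x(v)/\Lambda\rfloor$. For a neighbor $u$ of $v$, with $s=x(u)-x(v)$, the \emph{load on $v$ from $u$} is
\[\ell(v,u):=\begin{cases}
2K&\text{if $u$ is in a higher band than $v$,}\\
0&\text{if $u$ is in a lower band than $v$,}\\
f(\max\{s,P\})&\text{if $u$ is in the same band as $v$ and in a higher level,}\\
f(s)&\text{otherwise.}
\end{cases}\]
\end{defn}

Each band is a union of $\Lambda/W$ levels. Loads are integers between $0$ and $2K$, and every edge $uv$ satisfies
\begin{equation}\label{eq:share}
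\ell(v,u)+\ell(u,v)\geq2K.
\end{equation}

\begin{lemma}\label{lem:heights}
There is an assignment of heights such that, for every vertex $v$,
\begin{itemize}
\item[(H1)] $\sum_{u\in N(v)}\ell(v,u)\leq B$, and
\item[(H2)] every vertex of $N(v)-N^+(v)$ is at most one band above $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with all heights equal to $0$. While some vertex $v$ violates (H1) or (H2), choose one such vertex and increase $x(v)$ by $1$. We show that the heights stay bounded, so that this process ends.

Stop the process after any finite number of steps, and let $n_i$ be the number of vertices in band $i$ or higher. Fix $i\geq0$. An \emph{$i$-step} is a step that raises a vertex lying in band $i$ just before the step. At each moment, let $y(v)\in\{0,\ldots,\Lambda\}$ be the number of $i$-steps that have raised $v$. When an $i$-step raises $v$, we \emph{charge} each edge $vu$ the value of $\ell(v,u)$ just before the step.

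\begin{claim}\label{clm:charge}
The total charge on an edge $uv$ is at most $(2K+2)m+2K^2$, where $m$ is the final value of $\min\{y(u),y(v)\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the quantity
\[\Phi:=(2K+1)\min\{y(u),y(v)\}+\sum_{0\leq r<|y(u)-y(v)|}f(-r).\]
It starts at $0$ and ends at a value of at most $(2K+1)m+K^2$. Take an $i$-step that raises one end of the edge, say $v$, and let $s=y(u)-y(v)$ before the step. If $s\leq0$, then $\Phi$ increases by $f(s)$. If $s\geq1$, then $\Phi$ increases by $2K+1-f(1-s)=1+f(s-1)\geq f(s)$. So $\Phi$ pays for $f(s)$ at every step. The charge can exceed $f(s)$ in only two situations.

First, $u$ may be in a higher band, so that $y(u)=\Lambda$. The excess is then at most $K$, and it is zero unless $y(v)>\Lambda-K$. Only one end of the edge can be raised in this situation, so these excesses total at most $K^2$.

Second, $u$ may be in a higher level of band $i$ with $s<P$. The excess is then at most $P$. Such a step increases $\min\{y(u),y(v)\}$ from a value whose residue modulo $W$ is at least $W-P$. There are at most $Pm/W$ such values in $\{0,\ldots,m-1\}$, so these excesses total at most $P^2m/W=m$.
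\end{proof}

From now on $y$ denotes the final values. Let $T$ be the set of vertices $v$ for which some vertex of $N(v)-N^+(v)$ ends in band $i+2$ or higher. By Lemma \ref{lem:nominate}, $|T|\leq\Delta n_{i+2}$. Heights never decrease, so every $i$-step that raises a vertex outside $T$ is caused by (H1), and charges more than $B$ in total. An edge receives positive charge only if both its ends finish in band $i$ or higher, and there are at most $(k+1)n_i$ such edges. By Claim \ref{clm:charge},
\[B\sum_{v\notin T}y(v)\leq(2K+2)\sum_{uv\in E(G)}\min\{y(u),y(v)\}+2K^2(k+1)n_i.\]
With $R_h:=\{v\mid y(v)\geq h\}$, this says that
\[\sum_{h=1}^{\Lambda}\rho_T(R_h)\leq2K^2(k+1)n_i.\]
Each $R_h$ has at least $n_{i+1}$ vertices, so by \eqref{eq:potential} each term on the left is at least $n_{i+1}-B\Delta n_{i+2}$. Let $\tau:=1/(2B\Delta)$. Dividing by $\Lambda$ gives
\[n_{i+1}\leq\frac{\tau}{2}\,n_i+\frac1{2\tau}\,n_{i+2}.\]
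This holds for every $i\geq 0$, so the sequence $n_i/\tau^i$ is convex. It is also eventually zero, and hence it is nonincreasing. Therefore $n_i\leq\tau^i|V(G)|$ for all $i$. As $\tau<1$, this bounds the heights independently of the number of steps.
\end{proof}

\section{Coloring}\label{sec:Coloring}

Fix heights as in Lemma \ref{lem:heights}. We begin by classifying the neighbors of each vertex.

\begin{defn}
A neighbor $u$ of $v$ is \emph{upper}, \emph{flat} or \emph{lower} according as its level is greater than, equal to or less than that of $v$. An edge within a level is \emph{flat}. An upper neighbor $u$ of $v$ is \emph{hard} if $u\in N^+(v)$ and $\ell(v,u)=2K$, and it is \emph{soft} otherwise. Let $b(v)$ be the total load on $v$ from its lower neighbors.
\end{defn}

\begin{observation}\label{obs:basic}~
\begin{enumerate}
\item Every vertex has at most $2k$ neighbors that are upper or flat, and at most $k-2$ that are hard.
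\item A vertex $u$ is a soft upper neighbor of at most $\Delta+b(u)$ vertices.
\item A soft upper neighbor of $v$ is at most one band above $v$.
\end{enumerate}
\end{observation}

\begin{proof}
The load from an upper or flat neighbor is at least $K-W$, and $(2k+1)(K-W)>B$. Together with $|N^+(v)|\leq k-2$, this gives the first statement. If $u$ is a soft upper neighbor of $v$, then either $u\notin N^+(v)$, or $\ell(v,u)<2K$ and so $\ell(u,v)\geq1$ by \eqref{eq:share}. This gives the second. A soft upper neighbor in a higher band is not in $N^+(v)$, so the third follows from (H2).
\end{proof}

Each vertex will avoid the colors of its hard neighbors, which leaves it at least two colors. Stopping a color at a band may remove one more, and this can create long paths of rigid vertices. We therefore exempt a sparse set of vertices in advance.

Let $U$ be the set of vertices that have exactly $k-2$ hard upper neighbors, at least one soft upper neighbor, and exactly three neighbors that are flat or soft upper. A \emph{candidate} is a vertex $v\in U$ with $b(v)\leq2\beta$.

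\begin{lemma}\label{lem:Z}
There is a set $Z$ of candidates with the following properties.
\begin{itemize}
\item[(Z1)] No vertex of $Z$ is a soft upper neighbor of another vertex of $Z$.
\item[(Z2)] Suppose that $vv'$ is a flat edge, and that $z,z'\in Z$ are upper neighbors of $v$ and $v'$ respectively. If $\ell(z,v)>0$ and $\ell(z',v')>0$, then $z=z'$.
\item[(Z3)] Every path of flat edges with all its vertices in $U-Z$ contains fewer than $6\gamma$ candidates.
\end{itemize}
\end{lemma}

\begin{proof}
Declare two candidates to conflict if putting both in $Z$ would violate (Z1) or (Z2). By Observation \ref{obs:basic}, a candidate $z$ has at most $3+\Delta+2\beta$ conflicts of the first kind. It has at most $2\beta$ lower neighbors $v$ with $\ell(z,v)>0$, and hence at most $2\beta(2k)^2$ conflicts of the second kind. So $z$ has at most $\gamma$ conflicts. The flat edges within $U$ form a graph of maximum degree at most $2$, and the result follows from Lemma \ref{lem:cut}.
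\end{proof}

For $i\geq 0$, let $c_i\in[k]$ be congruent to $\lfloor i/2\rfloor$ modulo $k$. This is the color that band $i$ tries to stop. We color the levels in decreasing order. Let $F$ be the subgraph induced by a level in band $i$, and suppose that all higher levels are colored. We make $F$ into a level graph as follows.

\begin{defn}\label{def:barred}
A vertex $v$ of $F$ is \emph{barred} if $v\notin Z$ and $v$ has a soft upper neighbor of color $c_i$ that lies in a higher band or in $Z$. In that case, fix one such neighbor $u_v$. The \emph{blockers} of $v$ are its hard upper neighbors, together with $u_v$ if $v$ is barred.

If $v$ has $j$ blockers, let $L(v)$ be any set of $k-j$ colors that do not appear on them. For each upper neighbor of $v$ that is not a blocker, give $v$ a stub with the color of that neighbor.
\end{defn}

The lists are nonempty because $j\leq k-1$. Note that $c_i\notin L(v)$ when $v$ is barred.

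\begin{lemma}\label{lem:verify}
The level graph $F$ satisfies the hypotheses of Lemma \ref{lem:level}, and no vertex of $Z\cap V(F)$ is tight.
\end{lemma}

\begin{proof}
A vertex of $Z$ is not barred, so it has a list of size $2$ and exactly three links. Hence it is not tight.

Let $\delta(v):=\ell(u_v,v)$ if $v$ is barred, and let $\delta(v):=0$ otherwise. If $\delta(v)>0$, then $u_v$ is in the same band as $v$, so $u_v\in Z$ and $\delta(v)\leq b(u_v)\leq2\beta$. By \eqref{eq:share}, the total load on $v$ from its blockers is at least $2K(k-|L(v)|)-\delta(v)$. Since $P\leq W\leq K$, the neighbor corresponding to a link of slope $s$ puts a load of at least $K+s$ on $v$. So (H1) gives
\begin{equation}\label{eq:budget}
K\bigl(d(v)-2|L(v)|\bigr)+\sigma(v)\leq\beta+\delta(v)-b(v)\leq3\beta.
\end{equation}
By Observation \ref{obs:basic} we have $\sigma(v)\geq-2kW$. As $K>2kW+3\beta$, it follows that $d(v)\leq2|L(v)|$, which is (i). If $v$ is tight, then $\sigma(v)\leq3\beta\leq\alpha$, which is (ii).

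Now let $v_1\cdots v_r$ be a path of rigid vertices. A rigid vertex has $k-1$ blockers and two links, so it is barred and lies in $U-Z$. By (Z3), all but at most $6\gamma$ vertices $v$ of the path have $b(v)\geq2\beta+1$.

We next show that $\delta(v)+\delta(v')\leq2\beta$ for consecutive vertices $v,v'$ of the path. This is clear if either term is zero. Otherwise $u_v=u_{v'}$ by (Z2), and the sum is at most $b(u_v)\leq2\beta$. Thus the sum of $\delta$ over the path is at most $\beta(r+1)$. Summing \eqref{eq:budget} over the path, we get
\[\sigma(v_1)+\cdots+\sigma(v_r)\leq r\beta+\beta(r+1)-(r-6\gamma)(2\beta+1)=\alpha-r,\]
which is (iii).
\end{proof}

It remains to bound the monochromatic components of the whole graph.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Color the levels of $G$ from the top down, using Definition \ref{def:barred} and Lemmas \ref{lem:verify} and \ref{lem:level}. Call a monochromatic component of a single level a \emph{cell}. No vertex has the color of one of its blockers. So every monochromatic edge from a cell to a higher level corresponds to a monochromatic stub, and leads to a soft upper neighbor. By Lemma \ref{lem:level}, a cell has at most $C_1$ vertices and at most one such edge.

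Consider a monochromatic component of $G$, with color $c$. Its cells form a rooted tree, in which the parent of a cell is the cell reached by its upward monochromatic edge. By Observation \ref{obs:basic} and (H1), each cell has at most $C_1(\Delta+B)$ children. It therefore suffices to bound the depth of this tree.

Take a path of cells descending from the root. At each step the level strictly decreases and, by Observation \ref{obs:basic}, the band decreases by at most one. Suppose that the path meets at least $2k+2$ bands. Then it meets $2k+1$ consecutive bands below the band of the root. Among these are two bands $i$ and $i-1$ with $c_i=c_{i-1}=c$.

Let $X$ be the first cell of the path in band $i$, and let $z$ be the vertex of $X$ adjacent to the parent cell. Then $z$ has a soft upper neighbor of color $c_i$ in a higher band. Since $z$ itself has color $c_i$, it is not barred, and therefore $z\in Z$. By Lemma \ref{lem:verify}, $z$ is not tight. It already has a monochromatic stub, so $X=\{z\}$ by Lemma \ref{lem:level}(c).

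The path reaches band $i-1$, so it continues beyond $X$. The next cell contains a vertex $v$ of color $c$ that has $z$ as a soft upper neighbor. This vertex lies in band $i$ or band $i-1$, and $v\notin Z$ by (Z1). But then $v$ is barred and $c\notin L(v)$, a contradiction.

Thus every descending path meets at most $2k+1$ bands, and so has at most $(2k+1)\Lambda/W$ cells. Every monochromatic component of $G$ therefore has at most
\[C:=C_1\bigl(C_1(\Delta+B)\bigr)^{(2k+1)\Lambda/W}\]
vertices, and $C$ depends only on $k$ and $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EM}]
Corollary \ref{cor:thick} with $t=2$ and $g=0$ gives the coloring, and Theorem \ref{thm:Lower} with $t=2$ shows that five colors do not suffice.
\end{proof}

\end{document}
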